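\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Co}{{\rm Co}_0}
\newcommand{\Mon}{{\rm Mon}}
\newcommand{\BW}{{\rm BW}_{16}}
\newcommand{\rA}{{\rm A}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rE}{{\rm E}}
\newcommand{\rF}{{\rm F}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ps}{\par\smallskip}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}

\begin{document}

\title[Leading coefficient and content in weight $13$]
{The leading coefficient and the content of the Siegel modular forms of weight $13$}
\author{Claude}
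\date{Autonomous unpublished manuscript}

\begin{abstract}
Chenevier and Ta\"ibi computed one nonzero Fourier coefficient of each of the
weight $13$ theta series of the Leech lattice, of genus $8$, $12$, $16$ and $24$.
We determine the first nonzero Fourier coefficient of each of these forms, and the
greatest common divisor of all its coefficients. The first coefficient occurs at a
single lattice, of determinant $625$, $729$, $256$ and $1$ respectively, and no
Siegel modular form of level one, odd weight and the same genus starts earlier.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be the Leech lattice and $\Co$ its isometry group. For $g\geq 1$, the
space of $\Co$-invariant alternating $g$-forms on $\Lambda$ is a line if $g$ is
$8,12,16$ or $24$, and is zero otherwise \cite{CT}. In these four cases let
$\omega_g$ be the generator chosen in \cite{CT} (see \eqref{golay} below), and set
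$$\rF_g=\sum_{v\in\Lambda^g}\omega_g(v)\,q^{\frac{v\cdot v}{2}},$$
where $v\cdot v$ is the Gram matrix of $v$. This is a cuspform of weight $13$ for
${\rm Sp}_{2g}(\Z)$. Up to scalars, there is no other Siegel modular form of
weight $13$ and level one in any genus \cite{CT2}. \ps

The Fourier coefficients of a form $F$ of odd weight for ${\rm Sp}_{2g}(\Z)$ are
indexed, up to sign, by the even lattices $N$ of rank $g$. We denote them by
$a_N(F)$. They vanish unless $N$ is {\it orientable}, which means that it has no
isometry of determinant $-1$. Let $\rQ_8$ and $\rQ_{12}$ be the sublattices of
$\Lambda$ fixed by elements of ${\rm M}_{24}$ of shapes $1^45^4$ and $1^63^6$, so
that $\rQ_{12}$ is the Coxeter-Todd lattice. Set $\rQ_{16}=\rQ_8^\perp$ and
$\rQ_{24}=\Lambda$. These lattices have determinants $625$, $729$, $625$ and $1$.
The main result of Chenevier and Ta\"ibi \cite[Thm. 2]{CT} reads as follows.

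\begin{theointro}[Chenevier-Ta\"ibi]\label{thmct}
For $g=8,12,16,24$, the number $\pm a_{\rQ_g}(\rF_g)/|\Co|$ is respectively
$\frac12$, $6$, $5$, $1$.
\end{theointro}

This leaves open where the Fourier expansion of $\rF_g$ begins, and which multiple
of $\rF_g$ has coprime integral coefficients. We answer both questions. Let $\BW$
be the Barnes-Wall lattice, and define $\rL_g$, ${\rm b}_g$ and ${\rm c}_g$ by the
following table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|c|c}
g & 8 & 12 & 16 & 24\\ \hline
\rL_g & \rQ_8 & \rQ_{12} & \BW & \Lambda\\
\det \rL_g & 625 & 729 & 256 & 1\\
{\rm b}_g & 1/2 & 6 & 8 & 1\\
{\rm c}_g & 1/2 & 2 & 1 & 1
\end{array}$$

\begin{theointro}\label{thmfirst}
Let $g$ be $8,12,16$ or $24$. We have $a_{\rL_g}(\rF_g)=\pm\,{\rm b}_g\,|\Co|$.
Moreover, $\rL_g$ is, up to isometry, the only orientable even lattice of rank $g$
and determinant $\leq\det\rL_g$. In particular $a_N(\rF_g)=0$ for every other $N$
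with $\det N\leq\det\rL_g$.
\end{theointro}

\begin{theointro}\label{thmcontent}
For $g=8,12,16,24$, the Fourier coefficients of $\rF_g$ are integers, and their
greatest common divisor is ${\rm c}_g\,|\Co|$.
\end{theointro}

So the coefficient in Theorem \ref{thmct} is the first one for $g=8,12,24$, but
not for $g=16$. In all four cases, $\rF_g$ is nonzero at the first index at which
a form of odd weight can be nonzero. The form $\rF_g/({\rm c}_g|\Co|)$ generates
the $\Z$-module of forms of weight $13$ and genus $g$ with integral coefficients.
It is nonzero modulo every prime, and its first coefficient is respectively
$\pm1$, $\pm3$, $\pm8$, $\pm1$. \ps

In \S\ref{secint} we bound the denominators of $\omega_g$ with the help of a
spinor fixed by $\Co$. In \S\ref{secfix} we compute two new coefficients, at $\BW$
and at a lattice of rank $12$ and determinant $2145$. We then compare the value of
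$\omega_g$ on a sublattice with the order of its pointwise stabilizer, and obtain
Theorem \ref{thmcontent}. The classification of lattices in Theorem
\ref{thmfirst} occupies \S\ref{seclat}. It uses no machine enumeration. \ps

Let us finally describe related work. In weight $12$, Borcherds, Freitag and
Weissauer \cite{BFW} computed the first coefficients of their cuspform of genus
$12$. The invariant spinor is due to Duncan \cite{Du}, and its link with the
ternary Golay code appears in \cite{GJ}. Dense lattices of minimum $4$ were studied
by lamination in \cite[Ch. 6]{CS} and \cite{PP}, and Lemma \ref{lamin} uses that
method. The recent preprint \cite{DL} gives lower bounds for the determinants of
even lattices without roots of rank $\leq 23$, and leaves the identification of
the lattices attaining them to later work. We therefore claim no priority for the
numerical bounds $729$ and $256$ in ranks $12$ and $16$. Theorem \ref{thmfirst}
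requires the cases of equality as well, and we prove both independently of
\cite{DL}. In rank $8$ the absence of roots only gives $\det\geq256$, and
orientability is essential. Uniqueness {\it within their genera} was known for
$\rQ_8$, $\rQ_{12}$ (see \cite[\S 3]{CT}) and $\BW$ \cite{SV,Qu}.

\bigskip
\begin{center}{\sc General notations and terminology}\end{center}

Lattices are positive definite unless a signature is given. The {\it norm} of $x$
is $x\cdot x$, and a {\it root} is a vector of norm $2$. A {\it rootless} lattice
is an even lattice without roots. Orientable even lattices are rootless, since
roots define reflections. We write $L^\sharp$ for the dual of $L$. If $L$ is even,
$\res L$ is the group $L^\sharp/L$ with the form
${\rm q}(x)=\frac{x\cdot x}{2}\bmod\Z$. \par
We use the determination of the densest lattices of rank $r\leq8$
\cite[Ch. 1]{CS}. A lattice of rank $r$ and determinant $d$ has a nonzero vector
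of norm $\leq\gamma_rd^{1/r}$. By duality it has a primitive sublattice of rank
$r-1$ and determinant $\leq\gamma_rd^{(r-1)/r}$. If it is rootless then
$d\geq\lambda_r=4^r/\gamma_r^r$, with equality only for $\sqrt2\,R_r$.
$$\begin{array}{c||c|c|c|c|c|c|c}
r&2&3&4&5&6&7&8\\ \hline
\gamma_r^r&4/3&2&4&8&64/3&64&256\\
\lambda_r&12&32&64&128&192&256&256\\
R_r&\rA_2&\rA_3&\rD_4&\rD_5&\rE_6&\rE_7&\rE_8
\end{array}$$

{\small\tableofcontents}

\section{Integrality of the forms $\omega_g$}\label{secint}

Let $\mathcal G$ be the binary Golay code on a set $\Omega$ of $24$ points, and
$(\nu_i)$ the standard orthonormal basis of $\R^\Omega$. For $C\subset\Omega$ put
$\nu_C=\sum_{i\in C}\nu_i$, and let $\R^C$ be the span of the $\nu_i$ with
$i\in C$. The lattice $\Lambda$ is generated by the $\nu_O/\sqrt2$, for $O$ an
octad, and the $(\nu_\Omega-4\nu_i)/\sqrt8$. For $C\in\mathcal G$ let
$\varepsilon_C\in\Co$ be the change of signs on $C$. These elements and
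${\rm M}_{24}$ generate the monomial group $\Mon$, which has odd index in $\Co$
\cite[Ch. 10]{CS}. By \cite[\S 1]{CT} we have, for suitable signs,
\begin{equation}\label{golay}
\omega_g=\sum_{C\in\mathcal G,\ |C|=g}d_C,\qquad
d_C(v_1,\dots,v_g)=\pm\det(v_i\cdot\nu_j)_{1\leq i\leq g,\ j\in C}.
\end{equation}
The group $\Mon$ permutes the $d_C$, and each $d_C$ maps $\Lambda^g$ to
$\Z[\frac12]$. We set $\omega_0=1$, and $\omega_k=0$ for
$k\notin\{0,8,12,16,24\}$.

\begin{prop}\label{integral}
The forms $\omega_8$, $\frac12\omega_{12}$, $\omega_{16}$ and $\omega_{24}$ take
integral values on $\Lambda$.
\end{prop}

Consider the Clifford algebra of $\R^\Omega$, with the relations
$v^2=\frac{v\cdot v}{2}$, and its complex spin module $\mathcal S$. We give
$\mathcal S$ a Hermitian product for which real vectors act by self-adjoint
operators.

\begin{fact}[Duncan \cite{Du}, see also \cite{DM}]
The inclusion of $\Co$ in ${\rm SO}(24)$ lifts to a homomorphism
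$\Co\to{\rm Spin}(24)$ whose image fixes a nonzero vector $\tau$ of $\mathcal S$.
\end{fact}

For $x$ in the Clifford algebra put $\langle x\rangle=(\tau,x\tau)/(\tau,\tau)$.
Write $[v_1,\dots,v_k]$ for the antisymmetrized product
$\frac1{k!}\sum_\sigma{\rm sgn}(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(k)}$.

\begin{lemm}\label{bilinear}
We have $2^{k/2}\langle[v_1,\dots,v_k]\rangle=\pm\,\omega_k(v_1,\dots,v_k)$.
\end{lemm}

\begin{proof}
The left-hand side is an invariant alternating form, hence a multiple of
$\omega_k$. Let $C\in\mathcal G$ have $k$ elements, and evaluate at the vectors
$\sqrt2\,\nu_i$ with $i\in C$. Their product is a lift of $\varepsilon_C$ to
${\rm Spin}(24)$, so it sends $\tau$ to $\pm\tau$. Both sides are thus
$\pm2^{k/2}$.
\end{proof}

\begin{lemm}\label{denominator}
For $v_1,\dots,v_k$ in $\Lambda$, the number
$24\cdot3^k\langle v_1\cdots v_k\rangle$ is an algebraic integer.
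\end{lemm}

\begin{proof}
Put $\zeta=e^{2\pi i/3}$. We use the complex model of the Leech lattice
\cite[Ch. 7 \S 8, Ch. 10 \S 3]{CS}, in which $\Lambda\subset\Z[\zeta]^{12}$ and
$z\cdot z=\frac29\sum|z_i|^2$. Let $\mathcal T\subset\F_3^{12}$ be the ternary
Golay code, which is self-dual. Its group $2{\rm M}_{12}$ of signed permutations
is transitive on its $24$ words of weight $12$. In this model $\Co$ contains the
maps ${\rm diag}(\zeta^{c_i})$ for $c\in\mathcal T$. It also contains
$2{\rm M}_{12}$, each sign change being replaced by complex conjugation of the
corresponding coordinate.

Realize $\mathcal S$ as the exterior algebra of $\C^{12}$, with creation and
annihilation operators $a_i^*$, $a_i$, and let $z$ act by
$\frac13\sum(z_ia_i^*+\overline{z_i}\,a_i)$. Index the standard orthonormal basis
$f_w$ of $\mathcal S$ by $w\in\{\pm1\}^{12}$. The unique lift of
${\rm diag}(\zeta^{c_i})$ of order dividing $3$ multiplies $f_w$ by
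$\zeta^{-c\cdot w}$. So $\tau$ is a combination of the $24$ vectors $f_w$ with
$w\in\mathcal T$.

The lifts of a transposition of two coordinates, and of the conjugation of one
coordinate, act in the basis $f_w$ by monomial matrices whose nonzero entries are
roots of unity. They permute the indices $w$ by the corresponding transposition or
sign change. As $2{\rm M}_{12}$ fixes $\tau$, we may scale $\tau$ so that its $24$
nonzero coordinates are roots of unity. Then $(\tau,\tau)=24$. To conclude, note
that the matrix of each $3v_i$ has entries in $\Z[\zeta]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
For $v\in\Lambda^k$ with $k$ even, let ${\rm Pf}(v)\in\Z$ be the Pfaffian of the
alternating matrix with entries $v_i\cdot v_j$ for $i<j$. Expand a Clifford
product into antisymmetrized products (Wick's formula) and apply Lemma
\ref{bilinear}. This gives
$$2^{k/2}\langle v_1\cdots v_k\rangle
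=\sum_I\pm\,{\rm Pf}(v_{I^c})\,\omega_{|I|}(v_I),$$
where $I$ runs over the subsets of even size of $\{1,\dots,k\}$. The right-hand
side lies in $\Z[\frac12]$, hence in $2^{k/2-3}\Z$ by Lemma \ref{denominator}.
For $k=8$ this says that $\omega_8(v)$ is an integer congruent to ${\rm Pf}(v)$
modulo $2$. For $k=12$ it then says that $\omega_{12}(v)$ is an integer, and that
$$\omega_{12}(v)\equiv{\rm Pf}(v)+\sum_{|I|=8}{\rm Pf}(v_{I^c})\,{\rm Pf}(v_I)
\equiv 16\,{\rm Pf}(v)\equiv0\pmod2.$$
Indeed, each perfect matching of $12$ points occurs $\binom64=15$ times in the
sum. Finally, $\omega_{24}$ is the determinant in a basis of $\Lambda$. As
$\Lambda$ is unimodular, $\omega_8$ is the scalar product with an element
$\sigma$ of $\bigwedge^8\Lambda$, and we have
$\omega_{16}(u)=\pm\omega_{24}(\sigma\wedge u)$ by
\cite[proof of Lemma 2.4]{CT}.
\end{proof}

\section{Fixed point lattices and Fourier coefficients}\label{secfix}

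For a sublattice $N\subset\Lambda$ of rank $g$, we write $\omega_g(N)$ for the
value of $\omega_g$ on a basis of $N$. It is defined up to sign. Every involution
of $\Co$ is conjugate to some $\varepsilon_C$ \cite{ATLAS}. For an octad $O$, the
lattice $K_O=\Lambda\cap\R^O$ is isometric to $\sqrt2\,\rE_8$. Its orthogonal, the
fixed lattice of $\varepsilon_O$, is $\BW$. We begin with two coefficients.

\begin{lemm}\label{bw}
The group $\Co$ acts transitively on the embeddings $\BW\to\Lambda$, with
stabilizers of order $2$. We have $\omega_{16}(\BW)=\pm16$ and
$a_{\BW}(\rF_{16})=\pm8\,|\Co|$. In particular $\BW$ is orientable.
\end{lemm}

\begin{proof}
Let $N\subset\Lambda$ be isometric to $\BW$. Since $2N^\sharp\subset N$, the map
equal to $1$ on $N$ and to $-1$ on $N^\perp$ preserves $\Lambda$. It is an
involution of trace $8$, hence conjugate to $\varepsilon_O$. Comparing
determinants, we see that $N$ is conjugate to $K_O^\perp$. The map
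${\rm O}(K_O)\to{\rm O}(\res K_O)$ is the reduction of ${\rm W}(\rE_8)$ modulo
$2$, which is onto with kernel $\pm1$. So each isometry of $K_O^\perp$ has exactly
two extensions to $\Lambda$, which proves the first assertion. Only the term
$C=\Omega\smallsetminus O$ of \eqref{golay} is nonzero on $K_O^\perp$, and up to
sign its value is the covolume $16$.
\end{proof}

\begin{lemm}\label{second}
There is an even lattice $N$ of rank $12$ and determinant $2145$ with
$a_N(\rF_{12})=\pm4\,|\Co|$.
\end{lemm}

\begin{proof}
Let $c\in{\rm M}_{24}$ have shape $1^45^4$, with set of fixed points $T$, cycles
$Z_1,\dots,Z_4$ and fixed lattice $Q\simeq\rQ_8$. By \cite[Lemma 2.3]{CT} we may
label the points of $Z_l$ by $(l,k)$, with $k\in\Z/5\Z$, so that $c(l,k)=(l,k+1)$
and the octads containing $T$ are the $O_k=T\cup T_k$, where
$T_k=\{1,2,3,4\}\times\{k\}$.

Each triple in $T$ lies in $21$ octads. One of them is stable by $c$, hence is
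the union of this triple and a cycle. Distinct triples give distinct cycles, as
two octads share at most $4$ points. A dodecad meets an octad in $2$, $4$ or $6$
points, so
\begin{equation}\label{parity}
\text{a dodecad $D\supset T$ has $|D\cap T_k|\in\{0,2\}$ and $|D\cap Z_l|$ odd,
for all $k,l$.}
\end{equation}
The centralizer of $c$ has order $60$, and $c$ is conjugate to $c^2$
\cite[Table 1]{CT}. An element of the centralizer which preserves each cycle is a
power of $c$. The centralizer thus induces the $2$-transitive group
$\mathfrak A_4$ on the cycles. So there is $\mu\in{\rm M}_{24}$ with
$\mu(l,k)=(\pi(l),2k)$, where $\pi$ fixes $1$ and $2$. The element $\iota=c\mu^2$
sends $(l,k)$ to $(l,1-k)$. Both $\mu$ and $\iota$ preserve $Q$, and have
determinant $1$ on it since $Q$ is orientable \cite[Prop. 2.2]{CT}.

Fix $\infty\in T$, and consider the vectors $u_k=\nu_{O_k}/\sqrt2$ and
$w_{l,k}=\sqrt2\,(\nu_\infty+\nu_{(l,k)})$ of $\Lambda$. Let $N$ be generated by
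$Q$ and $u_0,u_1,w_{1,0},w_{2,1}$. The components of these four vectors orthogonal
to $Q$ have Gram matrix
$$\frac15\begin{pmatrix}8&-2&4&-1\\-2&8&-1&4\\4&-1&8&0\\-1&4&0&8\end{pmatrix},$$
so $\det N=2145$.

There are $|\Co|/10$ embeddings of $Q$ in $\Lambda$, and they form one orbit
\cite[Prop. 3.13, Cor. 3.14]{CT}. Let $\varphi:N\to\Lambda$ be an embedding which
is the identity on $Q$, and let $x$ be one of the four vectors. Consider the
vectors of $\Lambda$ with the same norm as $x$ and the same projection to
$Q\otimes\R$. Their components orthogonal to $Q$ have norm $\frac85$. They have
mutual scalar products $\leq-\frac25$, because $\Lambda$ has minimum $4$. The norm
of their sum is nonnegative, so there are at most five of them. Hence $\varphi(x)$
is one of the $c^kx$. The scalar products then show that there are $20$ such
embeddings $\varphi$, given by
$$(u_k,\,u_{k'},\,w_{1,k},\,w_{2,k'}),\qquad k\neq k'.$$
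Modulo $Q\otimes\R$, these quadruples are permuted transitively by
$\langle c,\mu\rangle$. Therefore $a_N(\rF_{12})=\pm2\,|\Co|\,\omega_{12}(N)$.

The $\nu_i$ with $i\in T$ and the $\nu_{Z_l}$ form a basis of $Q\otimes\R$ with
the same covolume $25$ as $Q$. So $\omega_{12}(N)=\pm\omega_{12}(\xi)$, where
$\xi$ is this basis followed by $\nu_{T_0},\nu_{T_1},\nu_{(1,0)},\nu_{(2,1)}$. A
dodecad $D$ with $d_D(\xi)\neq0$ contains $T$, $(1,0)$ and $(2,1)$. By
\eqref{parity}, any dodecad containing these six points consists of $T$, two
points of $T_0$, two points of $T_1$, and a set $Y$ of four other points. We have
$d_D(\xi)=\pm1$ if $Y$ meets each cycle, and $d_D(\xi)=0$ otherwise. By
\eqref{parity} again, the first case occurs exactly when $D$ contains
$E=T\cup(\{1,2\}\times\{0,1\})$.

The map $D\mapsto D+O_0$ identifies the dodecads containing $E$ with the octads
which contain $\{(3,0),(4,0),(1,1),(2,1)\}$ and avoid $T\cup\{(1,0),(2,0)\}$. Five
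octads contain this tetrad. One is $T_0\cup T_1$. The other four partition
$T\cup T_2\cup T_3\cup T_4$, and each meets $T$ in $0$ or $2$ points. So exactly
two dodecads contain $E$. They are exchanged by $\iota$. Indeed, if $\iota(D)=D$
then $\iota$ fixes $Y$ pointwise, so $Y=T_3$, contrary to \eqref{parity}. For
these two dodecads, $d_D(\xi)$ does not change if we replace $\nu_{T_0},\nu_{T_1}$
by $\nu_{(2,0)},\nu_{(1,1)}$. The exterior product of the resulting twelve vectors
is fixed by $\iota$. The two terms are thus equal, and $\omega_{12}(N)=\pm2$.
\end{proof}

The next statement controls all the coefficients.

\begin{prop}\label{divis}
Let $N\subset\Lambda$ be a primitive orientable sublattice of rank
$g\in\{8,12,16,24\}$, and $H$ its pointwise stabilizer in $\Co$. Then
$\omega_g(N)\in{\rm c}_g\,|H|\,\Z$.
\end{prop}

\begin{proof}
We compare valuations at a prime $p$. Let $R$ be a Sylow $p$-subgroup of $H$. By
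Proposition \ref{integral} we may assume $R\neq1$.

We first make a remark on the case $R\subset\Mon$. On a fixed basis of $N$, the
terms of \eqref{golay} are then constant along the orbits of $R$. If $d_C(N)\neq0$,
the projection of $N$ spans $\R^C$, so the stabilizer $R_C$ of $C$ acts trivially
on $\R^C$. A nontrivial element of ${\rm M}_{24}$ fixes at most $8$ points. The
image of $R_C$ in ${\rm M}_{24}$ is therefore trivial if $g>8$, and acts freely on
the $16$ points outside $C$ if $g=8$. In all cases $R_C$ is a $2$-group. \ps

{\it Assume $p$ odd.} A subgroup of $\Co$ of odd order is conjugate to a subgroup
of $\Mon$, unless its fixed lattice is one of the $\mathcal S$-lattices of Curtis,
which have rank $\leq6$ \cite[Prop. 3.1 and Table 1]{HM}. So we may assume
$R\subset\Mon$. By the remark, $R$ acts freely on the nonzero terms of
\eqref{golay}. Hence $\omega_g(N)\in|R|\,\Z[\frac12]$. \ps

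{\it Assume $p=2$.} We may suppose that some involution $z=\varepsilon_C$ is
central in $R$, so that $N\subset\R^{\Omega\smallsetminus C}$. If $|C|=16$ then
$N\simeq\sqrt2\,\rE_8$, which is not orientable. Suppose $|C|=12$. For $g=8$ we get
$\omega_8(N)=0$, as a dodecad contains no octad. For $g=12$, the lattice
$N=\Lambda\cap\R^{\Omega\smallsetminus C}\simeq\sqrt2\,\rD_{12}^+$ is not
orientable. Suppose finally that $C$ is an octad. For $g=12$ we get
$\omega_{12}(N)=0$, as every dodecad meets $C$. For $g=16$ we apply Lemma
\ref{bw}.

There remains the case $g=8$ with $C$ an octad. The centralizer of $z$ in $\Mon$
has index $759$ in $\Mon$, hence odd index in $\Co$. So we may assume
$R\subset\Mon$. Let $O$ be an octad with $d_O(N)\neq0$, and set $F=R_O$. It is
enough to prove
\begin{equation}\label{half} d_O(N)\in\tfrac12|F|\,\Z.\end{equation}
We have $O\cap C=\emptyset$, so $z\in F$. We also have
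$\varepsilon_{\Omega\smallsetminus O}\notin F$, as $N\neq K_O$. By the remark, a
nontrivial element of $F$ either moves all the points outside $O$, or changes the
signs of eight of them. It thus has trace $0$ on $\R^{\Omega\smallsetminus O}$.
Hence $B=\Lambda^F\cap\R^{\Omega\smallsetminus O}$ has rank $16/|F|$.

The group $\Gamma=\Lambda^F/(K_O\oplus B)$ embeds in $\res K_O$, so it is killed
by $2$ and embeds in $\frac12B/B$. Its image contains no class $b/2$ with
$b\cdot b=4$. Indeed, $K_O$ has covering radius $\sqrt2$, so such a class would
give a nonzero vector of $\Lambda$ of norm $\leq3$. We claim that
$|\Gamma|\leq32/|F|$.
\begin{itemize}
\item If $|F|$ is $8$ or $16$, this follows from the rank of $B$.
\item If $|F|=2$, then $B=K_{O'}$ for the octad $O'=\Omega\smallsetminus(O\cup C)$.
A subspace of $\rE_8/2\rE_8$ without root classes is totally singular, so
$|\Gamma|\leq16$.
\item If $|F|=4$, then $B$ has rank $4$ and is the fixed lattice of an involution
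of $K_{O'}$. The eigenspaces of an involution of $\rE_8$ are spanned by roots. So
$B$ has a vector of norm $4$, and $|\Gamma|\leq8$.
\end{itemize}
Now $d_O(N)$ is an integral multiple of the covolume of the projection of
$\Lambda^F$ to $\R^O$. This covolume is $16/|\Gamma|$, a power of $2$ which is at
least $|F|/2$. This proves \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcontent}]
For an even lattice $M$ of rank $g$ with a chosen basis $u$, let $a^*_M$ be the
sum of the $\omega_g(\varphi(u))$ over the primitive embeddings
$\varphi:M\to\Lambda$. Sorting the embeddings of $N$ by the saturation of their
image gives $a_N(\rF_g)=\sum_M\pm[M:N]\,a_M^*$, where $M$ runs over the even
overlattices of $N$. If $M$ is not orientable then $a_M^*=0$. Otherwise an orbit
of $\Co$ with stabilizer $H$ contributes $\omega_g(\varphi(u))\,|\Co|/|H|$ to
$a_M^*$, which is a multiple of ${\rm c}_g|\Co|$ by Proposition \ref{divis}. So
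${\rm c}_g|\Co|$ divides all the coefficients.

After division by this number, Theorem \ref{thmct} gives a coefficient $\pm1$ for
$g=8$ and $24$. Together with Lemmas \ref{second} and \ref{bw}, it gives the
coefficients $\pm3,\pm2$ for $g=12$ and $\pm5,\pm8$ for $g=16$.
\end{proof}

The following proposition is proved in \S\ref{seclat}.

\begin{prop}\label{latchar} Let $N$ be an even lattice of determinant $d$.
\begin{itemize}
\item[(i)] If $N$ is rootless of rank $16$ and $d\leq256$, then $N\simeq\BW$.
\item[(ii)] If $N$ is rootless of rank $12$ and $d\leq729$, then $N\simeq\rQ_{12}$.
\item[(iii)] If $N$ is orientable of rank $8$ and $d\leq625$, then $N\simeq\rQ_8$.
\end{itemize}
\end{prop}

\begin{proof}[Proposition \ref{latchar} implies Theorem \ref{thmfirst}]
Theorem \ref{thmct} and Lemma \ref{bw} give the value of $a_{\rL_g}(\rF_g)$. It is
nonzero, so $\rL_g$ is orientable. Uniqueness is Proposition \ref{latchar} for
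$g<24$, and Conway's characterization of $\Lambda$ for $g=24$
\cite[Ch. 12]{CS}.
\end{proof}

\section{Characterization of the lattices $\rL_g$}\label{seclat}

We start with rank $16$. The idea is to pair a theta series with an Eisenstein
series, as is done in \cite{BK} to compute weights of Borcherds products.

\begin{proof}[Proof of Proposition \ref{latchar} (i)]
Let $\ell_p\leq8$ be the $p$-rank of $\res N$. By \cite[Cor. 1.10.2]{Ni} there is
an even lattice $T$ of signature $(10,2)$ whose residue is $\res N$ with the
opposite form. By \cite{BK}, the Eisenstein series of weight $6$ for the Weil
representation of $T$ has components
$$E_\gamma=\delta_{\gamma,0}-\sum_{n>0}b(\gamma,n)\,q^n,\qquad
b(\gamma,n)=\frac{(2\pi)^6\,n^5}{120\sqrt d}\prod_p\delta_p(\gamma,n)\ \geq0.$$
Here $\gamma\in\res T$, $n\equiv{\rm q}(\gamma)\bmod\Z$, and $\delta_p(\gamma,n)$
is the limit of $p^{-11k}$ times the number of solutions of
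${\rm q}(x)\equiv n\bmod p^k$ in $(\gamma+T)/p^kT$. The sum
$\sum_\gamma\theta_{N+\gamma}E_\gamma$ is a modular form of weight $14$ for
${\rm SL}_2(\Z)$ with constant term $1$. So it is $1-24q+\cdots$. As $N$ has no
roots, the coefficient of $q$ gives $b(0,1)\leq24$.

Put $\delta_p=\delta_p(0,1)$ and $r=12-\ell_p$. The radical of the bilinear form
of $T/pT$ has codimension $r$, and Hensel's lemma applies to the solutions of
${\rm q}(x)=1$ outside it. If ${\rm q}$ vanishes on the radical, counting these
solutions gives $\delta_p\geq1-p^{-\lfloor r/2\rfloor}$. Otherwise $p=2$, half of
each nontrivial coset of the radical consists of solutions, and we get the better
bound $\delta_2\geq1-2^{-r}$.

We have $\ell_3\leq5$, $\ell_5\leq3$, and $\ell_p\leq2$ for $p\geq7$. Hence
$\prod_{p>2}\delta_p>0.96$. If $\ell_2\leq6$ we obtain
$b(0,1)>\frac{512}{16}\cdot0.96\cdot\frac78>24$, which is absurd. As $\ell_2$ is
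even, we must have $\res N\simeq(\Z/2\Z)^8$. Then
$$24\ \geq\ b(0,1)\ \geq\ \frac{(2\pi)^6}{120\cdot16}\,\delta_2\prod_{p>2}(1-p^{-6})
=32\,\delta_2.$$
So $\delta_2<\frac{15}{16}$, and ${\rm q}$ vanishes on the radical
$2T^\sharp/2T$. This means that $\sqrt2\,N^\sharp$ is even. But $\BW$ is the only
rootless lattice of rank $16$ and determinant $2^8$ with this property
\cite{SV}, \cite[Thm. 4]{Qu}.
\end{proof}

In ranks $12$ and $8$ we will embed $N$ in a slightly larger lattice with many
roots. We first set up an inequality for root systems of type ${\rm D}$. \ps

Let $L$ be $\rD_{11}$ or the even unimodular lattice $\rD_{16}^+$, in its usual
coordinates, with orthonormal basis $(e_i)$. A vector of $L^\sharp$ has all its
coordinates in $\Z$, or all in $\frac12+\Z$. We call it {\it integral} or
{\it half-integral} accordingly. Let $N\subset L$ be a rootless sublattice of
corank $k\geq2$ and determinant $d$. Set $P=N^\perp\cap L^\sharp$,
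$M=P^\perp\cap L$ and $a=[M:N]$. We have
\begin{equation}\label{det} d=a^2\,\det L\,\det P.\end{equation}
Complete a given primitive vector $v_1$ of $P$ to a basis $v_1,\dots,v_k$. Let
$v_i^*$ be the projection of $v_i$ orthogonally to $v_1,\dots,v_{i-1}$, and $s_i$
its norm. We choose $v_2,v_3,\dots$ successively so that each $s_i$ is minimal.
Then $\det P=\prod s_i$. Moreover $s_{i+1}\geq\frac34s_i$ for $i\geq2$, and also
for $i=1$ if $v_1$ is a shortest vector. At a coordinate where
$v_1,\dots,v_{i-1}$ vanish, $v_i$ and $v_i^*$ agree.

Let $t$ be the number of indices $i$ with $2e_i\in N$. Let $X$ be the set of all
the $\pm e_i$, from which we delete $-e_i$ for these $t$ indices. Since $N$ has no
roots, {\it the elements of $X$ are distinct modulo $N$}. So at most $a$ of them
define the same linear form on $P$. The $t$ vectors $e_i$ just considered are
orthogonal to $P$, and their differences are killed by $2$ in $M/N$. So $t$ is at
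most the $2$-part of $a$, and all vectors of $P$ are integral if $t>0$.

\begin{lemm}\label{levels}
\begin{itemize}
\item[(i)] Let the $Z_j$ be disjoint subsets of $X$, on each of which the scalar
products with $v_1,\dots,v_{k-1}$ are constant. Then
$$24\,a^2s_k\ \geq\ \sum_j\big(|Z_j|^3-a^2|Z_j|\big).$$
\item[(ii)] Let the $Y_j$ be disjoint subsets of $X$, on each of which the scalar
products with $v_1,\dots,v_{k-2}$ are constant. With $m=\sum|Y_j|$ and
$S=\sum|Y_j|^2$, we have
$$24\,a^2s_k\ \geq\ \frac9{\pi^2}\,\frac{S^2}{24s_{k-1}+m}-a^2m.$$
\end{itemize}
\end{lemm}

\begin{proof}
To a family of $n$ real numbers $y$ in one coset of $\Z$, attach the sum $f$ of
the characteristic functions of the intervals $[y-\frac12,y+\frac12)$. We have
$\int f=n$ and $\int u^2f(u)\,du=\sum y^2+n/12$. Note also that
$\sum_{x\in X}(x\cdot v_i^*)^2\leq2s_i$.

For $x,x'$ in $Z_j$ we have $(x-x')\cdot v_k^*=(x-x')\cdot v_k\in\Z$. The function
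attached to the $x\cdot v_k^*$, for $x\in Z_j$, is bounded by $a$. So its second
moment is at least $|Z_j|^3/(12a^2)$. Summing over $j$ gives (i).

For (ii) we use the inequality of Carlson type
\begin{equation}\label{carlson}
\Big(\int f\Big)^4\leq\frac{4\pi^2}3\int f^3\,\int u^2f\qquad(f\geq0).
\end{equation}
To obtain it, take $\rho^2=4\int u^2f/\int f$ in H\"older's inequality
$\int(\rho^2-u^2)f\leq(\int f^3)^{1/3}(3\pi\rho^4/8)^{2/3}$. Let $f_j$ be the
function attached to the $x\cdot v_{k-1}^*$ for $x\in Y_j$. Cut the $Y_j$ into
subsets $Z$ according to the value of $x\cdot v_{k-1}^*$. Then
$\sum|Z|^3=\sum_j\int f_j^3$ and $\sum_j\int u^2f_j\leq2s_{k-1}+m/12$. By
\eqref{carlson} and the Cauchy-Schwarz inequality,
$$\sum|Z|^3\ \geq\ \frac3{4\pi^2}\sum_j\frac{|Y_j|^4}{\int u^2f_j}
\ \geq\ \frac3{4\pi^2}\,\frac{S^2}{2s_{k-1}+m/12}.$$
We conclude by (i).
\end{proof}

Recall that, by the Hasse-Minkowski theorem, a positive definite rational space of
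dimension $n$ embeds in every positive definite rational space of dimension $n+3$.

\begin{proof}[Proof of Proposition \ref{latchar} (ii)]
Embed $N\oplus\rA_1$ in $(\rE_8\oplus\rE_8)\otimes\Q$, and take a maximal even
lattice $L$ containing it. Maximal lattices form one genus \cite[91:2]{OM}, so $L$
is unimodular. It is thus $\rE_8\oplus\rE_8$ or $\rD_{16}^+$. In both cases define
$P$, $M$ and $a$ as above. Then $P$ has rank $4$, it contains a root, and
$d=a^2\det P$. \ps

{\it The case $L=\rE_8\oplus\rE_8$.} For $i=1,2$, let $N_i$, $M_i$, $P_i$ be the
intersections of $N$, $M$, $P$ with the $i$-th factor, and $P_i'$ the projection
of $P$ to it. Put $r_i={\rm rank}\,P_i$, $k_i=\det P_i$ and $m=4-r_1-r_2$. The
projection of $P$ orthogonally to $P_1\oplus P_2$ has a Gram matrix $G_1+G_2$ of
size $m$, where $G_i$ is the contribution of the $i$-th factor. We have
$\det P=k_1k_2\det(G_1+G_2)$ and $\det P_i'=k_i\det G_i$. As $M_i$ is the
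orthogonal of $P_i'$ in $\rE_8$, and $[M_i:N_i]\leq a$, we have
$\det N_i\leq a^2\det P_i'$. Hence $d$ is at least $k_2\det N_1$ and at least
$k_1\det N_2$. If $m>0$, Minkowski's determinant inequality gives more precisely
$$d^{1/m}\ \geq\ (k_2\det N_1)^{1/m}+(k_1\det N_2)^{1/m}.$$
The lattice $N_1$ is rootless of rank $4+r_2$. For $r_2=0,1,2,3,4$ we have
respectively $k_2\geq1,2,3,4,4$, and so $k_2\det N_1\geq64,256,576,1024,1024$. The
same holds with the indices exchanged. Thus $r_1,r_2\leq2$. For
$(r_1,r_2)=(0,0),(0,1),(0,2),(1,1),(1,2)$ we find $d\geq1024,1108,1024,1024,832$.
So $r_1=r_2=2$, and $192\,k_i\leq d$ forces $k_i=3$.

We now have $P=\rA_2\oplus\rA_2$, $M=\rE_6\oplus\rE_6$ and $a\leq9$. The index of
$N_1$ in $\rE_6$ is at least $8$. If it were $8$ we would have
$N_1\simeq\sqrt2\,\rE_6$. This is impossible, since the $3$-parts of
$\res\sqrt2\,\rE_6$ and $\res\rE_6$ are not isometric. So $a=9$. A rootless
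sublattice of index $9$ in $\rE_6\oplus\rE_6$ is isometric to $\rQ_{12}$ by
\cite[Prop. 3.9]{CT}. \ps

{\it The case $L=\rD_{16}^+$.} We show that it does not occur. We may assume
$v_1=e_{15}-e_{16}$. Put $D=2s_2$ and $\Delta=Ds_3$, so that $d=a^2\Delta s_4$.
These are determinants of even lattices of ranks $2$ and $3$. Hence
$D\equiv0,3\bmod4$ and $\Delta$ is even. From $s_2^3\leq2s_2s_3s_4$,
$s_3\geq\frac34s_2$ and $s_4\geq\frac34s_3$ we deduce
\begin{equation}\label{hermite}
a^2D^3\leq18^3,\qquad\Delta\geq\tfrac38D^2,\qquad a\Delta\leq18\sqrt{3D}.
\end{equation}
From now on we only use the first $14$ coordinates, and the corresponding elements
of $X$. The squares of these coordinates of $v_2$ have sum at most $D/2$. Put
$j=\lfloor D/2\rfloor\leq8$.

Suppose first that $a\leq3$, or that $a=4$, $D=7$ and $t\leq2$. In either case
$t\leq2$. Lemma \ref{levels} (ii) and \eqref{hermite} give
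\begin{equation}\label{main12}
24\,d\ \geq\ \frac9{\pi^2}\,\frac{S^2}{24/D+m/\Delta}-18\,a\,m\sqrt{3D}.
\end{equation}
If $D\leq4$ then $v_2$ is integral, and we use a single set of $m=26-2j$ elements
orthogonal to $v_2$. If $D\geq7$ we use all the level sets of $v_2$, so that
$m\leq28$. There are three possibilities.
\begin{itemize}
\item The coordinates of $v_2$ are $0$ or $\pm1$, and $n\leq j$ of them are
nonzero. Then $S\geq(26-2n)^2+2n^2\geq(26-2j)^2+2j^2$.
\item The vector $v_2$ is integral with a larger coordinate. Then at most $j-3$
coordinates are nonzero, and $S\geq(32-2j)^2\geq(26-2j)^2+2j^2$.
\item The vector $v_2$ is half-integral. Then at most $n=\lfloor(D-7)/4\rfloor$
coordinates differ from $\pm\frac12$, and $S\geq2(14-n)^2$.
\end{itemize}
The last row of the following table is obtained from \eqref{main12}. It always
contradicts $d\leq729$.
$$\begin{array}{c||c|c|c|c|c|c|c|c}
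D&3&4&7&8&11&12&15&16\\ \hline
a\leq&3&3&4&3&2&1&1&1\\
\Delta\geq&4&6&20&24&46&54&86&96\\
m\leq&24&22&28&28&28&28&28&28\\
S\geq&576&484&392&356&306&268&242&228\\ \hline
d\geq&738&749&824&847&1033&957&1014&956
\end{array}$$

In the remaining cases $a\geq4$, so $\det P\leq45$. Also $a\leq13$, as
$\det P\geq4$. By \eqref{hermite}, either $D\leq4$, or $D=7$, $a=4$ and $t\geq3$.
So $v_2$ is integral. For $D=3,4,7$ it vanishes on a set of $n=13,12,11$
coordinates, and \eqref{hermite} gives $\Delta\leq12$, $\Delta\leq14$, $\Delta=20$
respectively.

Suppose $v_3$ is half-integral. Then $t=0$ and $D\leq4$. As $s_3<\frac n4+2$, the
vector $v_3$ equals $\pm\frac12$ on those $n$ coordinates. We get
$\Delta\geq Dn/4$, hence $\Delta\geq10$, and $a\leq5$ by \eqref{hermite}. Lemma
\ref{levels} (i), with two sets of size $12$, gives $s_4\geq4.76$. So
$\det P>45$, a contradiction.

Thus $v_3$ is integral, and $v_1,v_2,v_3$ vanish on a common set of
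$r=n-\lfloor\Delta/D\rfloor$ coordinates. We have $r\geq9$ always, $r=11$ if
$\Delta=6$, and $r=12$ if $\Delta=4$. On this set, $v_4$ takes each nonzero
absolute value at most $a$ times. It vanishes at most $z=\lfloor(a+t)/2\rfloor$
times. According as $v_4$ is integral or not, we obtain
$$s_4\geq r-z+3\max(0,r-z-a)\qquad\text{or}\qquad s_4\geq\tfrac r4+2\max(0,r-a).$$
Note that $z\leq4$ for $a\leq7$, and $z\leq8$ for $a\leq13$.
\begin{itemize}
\item If $a=4$ then $s_4\geq8$, and $s_4\geq19$ when $\Delta=4$. So $\det P\geq48$.
\item If $5\leq a\leq7$ then $s_4\geq r-4$. So $\det P\geq32$.
\item If $a\geq8$ then $\Delta\leq6$ and $s_4\geq r/4$. So $\det P\geq12$.
\end{itemize}
In each case $d=a^2\det P>729$, a contradiction.
\end{proof}

For rank $8$ we need three more lemmas.

\begin{lemm}\label{lamin}
A rootless lattice of rank $5$ and determinant $\leq156$ is isometric to
$\sqrt2\,\rD_5$. A rootless lattice of rank $6$ and determinant $\leq208$, or of
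rank $7$ and determinant $\leq312$, contains $\sqrt2\,\rE_6$.
\end{lemm}

\begin{proof}
Call this lattice $J$. Passing repeatedly to a primitive sublattice of corank one,
we obtain in ranks $7,6,\dots,2$ the upper bounds $312,248,164,89,40,14$ for the
determinant. An even binary lattice has determinant $\equiv0,3\bmod4$. So in all
three cases $J$ contains $\sqrt2\,\rA_2$.

Let $K=\sqrt2\,R$ be a primitive sublattice of $J$, with $R$ a root lattice. Let
$h$ be the norm of a nonzero vector in the projection of $J$ to $K^\perp$. This
vector has a lift whose component $y\in K^\sharp=R^\sharp/\sqrt2$ has norm at most
$\rho^2$, where $\rho$ is the covering radius of $K$. Moreover $h+y\cdot y$ is an
even integer $\geq4$. This gives the smallest possible values of $h$ listed below.
The last three rows are the Hermite upper bounds for the minimum of the projection.
$$\renewcommand{\arraystretch}{1.25}
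\begin{array}{c||c|c|c|c|c}
R&\rA_2&\rA_3&\rD_4&\rA_4&\rD_5\\ \hline
\rho^2&\frac43&2&2&\frac{12}5&\frac52\\
y\cdot y\bmod1&0,\frac13&0,\frac38,\frac12&0,\frac12&0,\frac25,\frac35&0,\frac12,\frac58\\
h&\frac83,3&2,\frac52,\frac{21}8&2,\frac52&\frac85,2&\frac32,2,\frac{19}8\\ \hline
\text{rank }5&2.97&2.55&2.44&1.95&\\
\text{rank }6&2.89&2.36&2.09&&1.63\\
\text{rank }7&2.91&2.4991&2.14&&1.81
\end{array}$$
Adjoining a lift of a shortest vector multiplies $\det K$ by $h$. We obtain
successively the determinants $32$, $64$, $128$ and, in rank $\geq6$, $192$. The
corresponding lattices are $\sqrt2\,R$ with $R=\rA_3,\rD_4,\rD_5,\rE_6$. The table
allows one other path: rank $5$, $R=\rA_3$ and $h=\frac52$. There $y/\sqrt2$ is a
vector of norm $\frac34$ of $\rA_3^\sharp$, and we obtain $\sqrt2\,\rA_4$. The next
step has $h=\frac85$, so that $\det J=128$ again.
\end{proof}

\begin{lemm}\label{e8a3}
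An orientable sublattice $N$ of $\rE_8\oplus\rA_3$, of rank $8$ and determinant
$d\leq625$, is isometric to $\rQ_8$.
\end{lemm}

\begin{proof}
No vector $x\in N$ of norm $4$ satisfies $x\cdot N\subset2\Z$, since its
reflection would preserve $N$. It follows that $N$ contains no
$K\simeq\sqrt2\,\rE_6$. Indeed, $K$ would be primitive, say $N=K+\Z x_1+\Z x_2$.
The vectors of $K$ having even scalar product with $x_1$ and $x_2$ form a subgroup
of index $\leq4$. But a sublattice of index $<8$ of $\rE_6$ has a root.

Put $K=N\cap\rE_8$, of rank $8-j$, and let $N'$ be the image of $N$ in $\rA_3$.
The projection of $N$ to $K^\perp$ identifies with $N'$ equipped with a norm
$x\cdot x+f(x)$, where $f$ is a positive semidefinite quadratic form. Hence
$d\geq\det K\det N'$. For $j=1,2,3$ this gives $\det K\leq312,208,156$. Lemma
\ref{lamin} excludes $j=1$ and $j=2$.

Assume $j=3$. Then $K=\sqrt2\,\rD_5$ and $N'=\rA_3$. Summing over the six positive
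roots $\beta$ of $\rA_3$, we have
$$\tfrac{625}{128}\ \geq\ 4\,(1+{\rm tr}\,f)=4+\sum_\beta f(\beta).$$
By the table above, each $f(\beta)$ is $0$ or at least $\frac38$. So $f$ vanishes
on four positive roots. These span $\rA_3\otimes\R$, so $f=0$. For $x\in N$, let
$z(x)\in\rD_5^\sharp$ be $\sqrt2$ times its component along $K$. Each $\beta$ has
a lift $x$ such that $z(x)$ has norm $4$. Such a $z(x)$ is in $\Z^5$, and has
weight $0$ or $4$ modulo $2$. So $z$ induces a homomorphism $\rA_3\to\F_2^5$
sending all roots to words of weight $0$ or $4$. These words are the mutual
differences of four points of $\F_2^5$. Two distinct words of weight $4$ have a
sum of weight $2$, so at most two of the points are distinct. The image thus has
at most one nonzero word. Choose two coordinates $i,i'$ at which this word takes
the same value. Then $\sqrt2\,(e_i-e_{i'})\in K$ has even scalar product with all
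of $N$, a contradiction.

So $N\subset\rE_8$, with index $a$ between $16$ and $25$. If $a$ is even, then $N$
has index $\leq12$ in $\rD_8$ or in $\rE_7\oplus\rA_1$. In the first case, two of
the $16$ vectors $\pm e_i$ are congruent modulo $N$. So some $2e_i$ is in $N$,
which was excluded at the start. In the second case $\det(N\cap\rE_7)\leq288$,
which Lemma \ref{lamin} excludes. So $a$ is odd. As $a$ is less than the Coxeter
number $30$, the group $\rE_8/N$ is not cyclic \cite[Lemma 3.1]{CT}. It is thus
$(\Z/5\Z)^2$, and $N\simeq\rQ_8$ by \cite[Prop. 3.4]{CT}.
\end{proof}

\begin{lemm}\label{three}
Let $N$ be an even lattice of rank $8$ and determinant $d\leq625$, embedded in the
standard space $\Q^{11}$. Its orthogonal $W$ has a vector of norm $1$, $2$ or $3$.
\end{lemm}

\begin{proof}
Say that a prime $p$ {\it excludes} $m$ if $W\otimes\Q_p$ does not represent $m$.
This means that $W\otimes\Q_p$ is anisotropic and that $-md$ is a square in $\Q_p$
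\cite[Ch. IV]{Se}. An odd such $p$ divides $d$, since otherwise $W\otimes\Q_p$
contains a unimodular lattice. If the lemma fails, then $1,2,3$ are excluded by
some primes $p_1,p_2,p_3$.

Each of the primes $2$ and $3$ excludes at most one of these numbers. So some
$p=p_m$ is at least $5$, and $d=p^2e$. We have $e\leq25$ and $e\equiv0,1\bmod4$,
and $p$ is the only prime $\geq5$ among the $p_m$.

If $p_1$ or $p_2$ is $2$, then $-e$ or $-2e$ is a square in $\Q_2$. This forces
$e\geq28$, which is absurd. If $p_1$ or $p_2$ is $3$, then $e=9$ and $p$ is $5$ or
$7$. In this case $2$ excludes none of the three numbers, and $3$ excludes only
$2$. So $p$ excludes both $1$ and $3$, and $3$ is a square modulo $p$, which is
false.

Hence $p_1=p_2=p$, and both $2$ and $-e$ are squares in $\Q_p$. This leaves
$(p,e)=(7,5)$, $(7,12)$ and $(17,1)$. Among $\Q_2$, $\Q_3$ and $\Q_p$, the number
$-3e$ is a square only in $\Q_2$, and only for $e=5$. So $p_3=2$ and $d$ is odd.
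But then $N\otimes\Z_2$ is even unimodular, so it embeds in
$(\rE_8\oplus\rA_2)\otimes\Z_2$. As $\Q^{11}$ is the orthogonal sum of
$(\rE_8\oplus\rA_2)\otimes\Q$ and a line with a vector of norm $3$, the prime $2$
does not exclude $3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{latchar} (iii)]
By Lemma \ref{e8a3} it is enough to embed $N$ in $\rE_8\oplus\rA_3$. Suppose
$d=625$. The residue of a maximal even overlattice of $N$ is then zero or an
anisotropic plane over $\F_5$. The latter has Gauss sum $-1$, contrary to
Milgram's formula \cite[App. 4]{MH}. So $N\subset\rE_8$.

Suppose now $d\leq624$, and let $v$ be a vector given by Lemma \ref{three}. Take a
maximal integral lattice of $\Q^{11}$ containing $N\oplus\Z v$. Its discriminant
bilinear form is anisotropic and has trivial Witt class, so this lattice is
unimodular \cite[Ch. IV]{MH}. It is thus $\rE_8\oplus\Z^3$ or $\Z^{11}$. In the
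first case $N\subset\rE_8\oplus\rA_3$. In the second case, if $v\cdot v=3$, then
$N\subset\rD_8\oplus\rA_2\subset\rE_8\oplus\rA_3$.

It remains to exclude the case where $N\subset L=\rD_{11}$ and a shortest vector
$v_1$ of $P$ has norm $s_1=1$ or $2$. We have $t=0$, since $2e_i\in N$ would give
a reflection of $N$. By \eqref{det},
$$6d=24\,a^2s_1s_2s_3\leq3744,\qquad a\,s_2\leq\sqrt{208/s_1}.$$
There are $m=22-2s_1$ elements of $X$ orthogonal to $v_1$. Lemma \ref{levels} (ii)
gives
\begin{equation}\label{main8}
6d\ \geq\ s_1\Big(\frac9{\pi^2}\,\frac{m^4}{24+m/s_2}-a^2s_2\,m\Big).
\end{equation}

Assume $s_1=1$. Then $as_2<14.43$, and $s_2$ is $1$, $2$, $\frac52$, $3$ or at
least $4$.
\begin{itemize}
\item If $s_2\geq4$, then $a\leq3$ and \eqref{main8} gives $6d>4100$.
\item If $s_2=\frac52$, then $a\leq5$. Lemma \ref{levels} (i), with two sets of
size $10$, gives $6d\geq5\,(1000-250)=3750$.
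\item If $s_2$ is $2$ or $3$, then $a\leq7$. One set of size $14$ gives
$6d\geq2\,(14^3-14\cdot49)=4116$.
\item If $s_2=1$ and $a\leq10$, one set of size $18$ gives $6d\geq4032$.
\item If $s_2=1$ and $11\leq a\leq14$, then $s_3<2$. So $v_3$ vanishes on at least
eight of the nine coordinates where $v_1$ and $v_2$ vanish. Thus $16$ elements of
$X$ are orthogonal to $P$, and $a\geq16$.
\end{itemize}
Each case is contradictory.

Assume $s_1=2$. Then $s_2\geq\frac32$ and $as_2<10.2$. If $a\leq4$, then
\eqref{main8} gives $6d>3800$. Otherwise $a$ is $5$ or $6$, and $s_2<\frac94$. So
$v_2$ is integral, and vanishes on at least seven of the nine coordinates where
$v_1$ vanishes. Lemma \ref{levels} (i) gives $6d\geq3\,(14^3-14\cdot36)=6720$.
This is again a contradiction.
\end{proof}

\end{document}
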